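\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{\bf Remark}
\numberwithin{equation}{section}

\title{\bf Two cut-offs for the giant $(k_1,k_2)$-core\\ in the random digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pittel and Poole determined the arc density at which the random digraph $D(n,m)$ acquires
a $(k_1,k_2)$-core, and found the size of the supercritical core to within
$O_p(n^{1/2}\log n)$. We give a short, self-contained proof of their theorem, with the
smaller error term $O(\sqrt{n\log n})$. We attach random marks to the ends of the arcs
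and describe the deletion algorithm by two descending cut-offs. The product of the
cut-offs runs through the order statistics of a uniform sample, and monotonicity then
locates their terminal values. The proof uses no differential equations, no asymptotic
enumeration and no stability analysis.
\end{abstract}

\section{Main result and its background}

Fix integers $k_1,k_2\ge0$ with $\max\{k_1,k_2\}\ge2$. Consider all subdigraphs of a given
digraph in which every vertex has in-degree at least $k_1$ and out-degree at least $k_2$.
Their union, which may be empty, is the \emph{$(k_1,k_2)$-core}, or simply the \emph{core}.
Let $D(n,m)$ be uniformly distributed over the digraphs on $[n]$ that have $m$ arcs and no
loops or parallel arcs.

Write $p_j(x)=\pr(\Poi(x)\ge j)$, so that $p_0=p_{-1}=1$. For $z=(z_1,z_2)$ with
$z_1,z_2>0$, put
\[
f_1(z)=p_{k_1}(z_1)\,p_{k_2-1}(z_2),\qquad f_2(z)=p_{k_1-1}(z_1)\,p_{k_2}(z_2),
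\qquad f=(f_1,f_2),
\]
\[
\Psi(z)=\max\Bigl\{\frac{z_1}{f_1(z)},\,\frac{z_2}{f_2(z)}\Bigr\},\qquad
c^*=c^*(k_1,k_2)=\inf_{z_1,z_2>0}\Psi(z).
\]
Inequalities between pairs are understood coordinatewise.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(a)] The infimum $c^*$ is attained, and $c^*(0,k)=c^*(1,k)=\min_{x>0}x/p_k(x)$ for
$k\ge2$. For $c\ge c^*$ the equation $z=cf(z)$ has a greatest positive solution
$\zeta(c)=(\zeta_1(c),\zeta_2(c))$.
\item[(b)] For fixed $c<c^*$, with probability $1-O(1/n)$ the core of $D(n,[cn])$ is empty.
\item[(c)] For fixed $c>c^*$, with probability $1-O(1/n)$ the core of $D(n,[cn])$ has
\[
\beta(c)\,n+O\bigl(\sqrt{n\log n}\bigr)\ \text{ vertices, where }\
\beta(c):=p_{k_1}(\zeta_1(c))\,p_{k_2}(\zeta_2(c))>0,
\]
and $n\zeta_1(c)\zeta_2(c)/c+O(\sqrt{n\log n})$ arcs. Moreover, for fixed $a\ge k_1$ and
$b\ge k_2$, with probability $1-O(1/n)$ it has
$np_a(\zeta_1(c))\,p_b(\zeta_2(c))+O(\sqrt{n\log n})$ vertices of in-degree at least $a$
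and out-degree at least $b$.
\end{enumerate}
\end{Theorem}

This contains the main theorem of Pittel and Poole \cite[Theorem 1.1]{PP}, whose error term
is $O_p(n^{1/2}\log n)$. The last assertion says that the two degrees of a typical core
vertex are asymptotically independent truncated Poisson variables.

\begin{Remark}
The proof allows $c$ to depend on $n$, and shows that the transition takes place within
$O(\sqrt{n^{-1}\log n})$ of $c^*$. See Theorems \ref{super} and \ref{sub}.
\end{Remark}

\subsection{Relation to earlier work}

The $k$-core of an undirected random graph was introduced by Bollob\'as \cite{Bol}. For
$k\ge3$, T.~\L uczak \cite{Luc} showed that it is either empty or of linear size, and Pittel,
Spencer and Wormald \cite{PSW} found its threshold by means of differential equations. Molloy
\cite{Mol} and Riordan \cite{Rio} later gave proofs based on branching processes.

For digraphs, Pittel and Poole \cite{PP} follow a Markov chain with about $(k_1+1)(k_2+1)$
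coordinates. They compute its drift by generating functions and local limit theorems, find two
integrals of the resulting differential equations, and control the end of the process by a
Perron--Frobenius argument and a supermartingale. There are also general results on deletion
processes. Cooley, Lee and Ravelomanana \cite{CLR} approximate the outcome to within $o(n)$ when
an associated fixed point is stable. Dhara, Pandey and Schulman \cite{DPS} characterize when the
local limit determines it to that accuracy. Neither statement gives the error term above.

Our method descends from two closely related treatments of the undirected core: the cut-off line
algorithm of Kim \cite{Kim}, and the death process of Janson and M.~Luczak \cite{JL}. The device
of pairing a half-edge with the free half-edge of largest random mark is Kim's. The comparison of
all live half-edges with those at heavy vertices, through empirical distributions, is taken from
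\cite{JL}, where the concavity of $\log p_k(e^u)$ is also noted. The multigraph model is
Chv\'atal's \cite{Chv}, in the directed form used in \cite{PP}. Lemma \ref{small} is \L uczak's
first moment argument, whose directed form also appears in \cite{PP}.

The arguments of \cite{Kim,JL} have a single time parameter, and the process stops near the first
zero of a function of one variable. A digraph calls for two cut-offs, and their path in the plane
depends on the order of deletions. What we add is a way to avoid computing this path. The
\emph{product} of the cut-offs has an exact law that does not depend on the order
(Lemma \ref{product}), and the path cannot leave certain quadrants (Lemma \ref{trap}). A convexity
argument (Lemma \ref{zeta}) then replaces the stability analysis.

\subsection{Plan of the proof}

Section 2 defines the algorithm and expresses the numbers of live arcs and heavy vertices through
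the two cut-offs. Section 3 contains no probability. It proves part (a) of the theorem, shows that
$\zeta(c)$ is locally Lipschitz, and bounds the terminal cut-offs. In Section 4 we conclude that
they lie between $\zeta(c-K\delta)$ and $\zeta(c+K\delta)$, where $K$ is a constant and
\[
\delta:=\sqrt{n^{-1}\log n}.
\]
Beyond textbook facts, we quote only the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}: for
$U_1,\dots,U_m$ independent and uniform on $(0,1)$, and $\lambda>0$,
\begin{equation}\label{DKW}
\pr\Bigl(\sup_{0\le x\le1}\bigl|\#\{r:U_r<x\}-mx\bigr|>\lambda\sqrt m\Bigr)\le2e^{-2\lambda^2}.
\end{equation}

\section{Deletion algorithm with two cut-offs}

Let $m=[cn]$, where $c$ may vary with $n$ within a fixed compact interval $I\subset(0,\infty)$.
Unless stated otherwise, constants depend only on $k_1$, $k_2$ and $I$, and $n$ is large. We call an
event \emph{likely} if its probability is $1-O(1/n)$.

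Take $2m$ numbered balls: $m$ \emph{in-balls} (kind $1$) and $m$ \emph{out-balls} (kind $2$). Put each
ball into a uniformly random box $v\in[n]$ and give it a uniformly random \emph{mark} in $(0,c)$, all
choices being independent. Let $X_v(x)$ and $Y_v(x)$ be the numbers of in-balls and of out-balls in box
$v$ with marks strictly below $x$.

At time $0$ all balls are \emph{live}, and the two \emph{cut-offs} are $Z_1(0)=Z_2(0)=c$. A box is
\emph{heavy} while it holds at least $k_1$ live in-balls and at least $k_2$ live out-balls, and
\emph{light} otherwise. We perform the following step $m$ times.
\begin{enumerate}
\item \emph{Select} the lowest-numbered live ball lying in a light box. If there is none, select the
lowest-numbered live ball.
\item Its \emph{partner} is the live ball of the other kind with the largest mark. Lower the cut-off
of the partner's kind to this mark, and leave the other cut-off unchanged.
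\item Both balls die, and they form an arc from the box of the out-ball to the box of the in-ball.
\end{enumerate}
After $t$ steps the cut-offs are $Z(t)=(Z_1(t),Z_2(t))$, and there are $\mu(t):=m-t$ live balls of each
kind. The $m$ arcs form a multi-digraph $M$ on $[n]$. Let $\tau\le m$ be the first time at which no light
box holds a live ball. The steps after $\tau$ serve only to complete $M$.

\subsection{The product of the cut-offs}

\begin{Lemma}\label{product}
{\rm(i)} $M$ is distributed as $m$ independent arcs, each uniform on $[n]^2$.

{\rm(ii)} The sequence $Z_1(t)Z_2(t)/c^2$, $1\le t\le m$, is distributed as a sample of $m$ independent
uniform points of $(0,1)$, listed in decreasing order.
\end{Lemma}

\begin{proof}
For $\mu$ independent uniform points of $(0,x)$, the index of the largest is uniform and independent of
its value. This value is distributed as $xW_\mu$, where $\pr(W_\mu\le y)=y^\mu$. Given the index and the
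value, the other points are independent and uniform below that value.

Let the \emph{history} at time $t$ consist of the boxes of all balls, together with the pairs and cut-offs
produced so far. It determines the next selected ball. Hence, by induction on $t$ and the facts just
listed, the marks of the live balls are conditionally independent given the history, and those of kind $i$
are uniform on $(0,Z_i(t))$.

In particular, given the history, the next partner is uniform among the $m-t$ candidates. So, whatever the
boxes are, each bijection between in-balls and out-balls arises with probability $1/m!$. The bijection is
therefore independent of the boxes, which gives (i).

Also, given the history, the next step multiplies one of the cut-offs by a factor distributed as $W_{m-t}$.
\emph{Whichever} cut-off it is, the product $Z_1Z_2$ is multiplied by this factor. So the successive factors
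are independent and distributed as $W_m,W_{m-1},\dots,W_1$. By the first paragraph, the decreasing order
statistics of a uniform sample are generated in the same way. This gives (ii).
\end{proof}

By (i), $M$ has no loops or parallel arcs with probability
$\prod_{r=0}^{m-1}(1-1/n-r/n^2)=e^{-c-c^2/2}+o(1)$, and on this event it is distributed as $D(n,m)$. Since
this probability is bounded away from zero, \emph{a property that is likely for $M$ is likely for $D(n,m)$}.
From now on we work with $M$.

\subsection{Heavy boxes and the core}

\begin{Lemma}\label{book}
At any time $t\le\tau$, a box $v$ is heavy if and only if
\begin{equation}\label{heavy}
X_v(Z_1(t))\ge k_1\quad\text{and}\quad Y_v(Z_2(t))\ge k_2,
\end{equation}
and in that case these two numbers count its live in-balls and out-balls. At time $\tau$, the heavy boxes and
the $\mu(\tau)$ arcs made of live balls form the core of $M$.
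\end{Lemma}

\begin{proof}
Live balls have marks below the cut-off of their kind, and balls that died as partners do not. So, in a box from
which no ball has been selected, the live balls are exactly those below the cut-offs. Up to time $\tau$ we select
only from boxes that are already light, and a light box stays light. The description therefore applies to $v$
while it is heavy, and also at the first moment when it is light. At that moment \eqref{heavy} fails, and it
fails ever after, since the cut-offs never increase.

If all arcs of the core are live at a time $t<\tau$, then all its vertices are heavy. The next selected ball then
lies outside the core, and the arc that dies is not a core arc. So the whole core survives until $\tau$.
Conversely, at time $\tau$ every live ball is in a heavy box, so the heavy boxes and the live arcs form a
subdigraph that meets the degree constraints.
\end{proof}

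\begin{Lemma}\label{small}
For some constant $\alpha>0$, it is likely that the core of $M$ is empty or has at least $\alpha n$ vertices.
\end{Lemma}

\begin{proof}
A core with $s$ vertices has at least $2s$ arcs. By Lemma \ref{product}(i), the probability that some $s$ vertices
span at least $2s$ arcs is at most
\[
\binom ns\binom m{2s}\Bigl(\frac sn\Bigr)^{4s}\le\Bigl(\frac{Cs}{n}\Bigr)^s,\qquad C:=e^3(\max I)^2/4.
\]
With $\alpha=1/(2C)$, the sum over $1\le s\le\alpha n$ is at most $\sum_{s\ge1}(Cs/n)2^{1-s}=O(1/n)$.
\end{proof}

\subsection{Counts below the cut-offs}

The next lemma concerns only the boxes and the marks. It holds for all $z$ at once, so we may later substitute the
random point $Z(t)$.

\begin{Lemma}\label{lln}
Let $g(a,b)$ be non-decreasing in each of the integers $a,b\ge0$, with $0\le g(a,b)\le1+a+b$. Put
\[
G(z)=\sum_{v\in[n]}g\bigl(X_v(z_1),Y_v(z_2)\bigr),\qquad \bar g(z)=\ex\,g(P_1,P_2),
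\]
where $P_1,P_2$ are independent Poisson variables with means $z_1,z_2$. Then it is likely that
$|G(z)-n\bar g(z)|=O(n\delta)$ uniformly for $z\in[0,c]^2$.
\end{Lemma}

\begin{proof}
Suppose first that the $X_v$ and $Y_v$ are instead $2n$ independent Poisson processes of rate $1$ on $(0,c)$. For a
fixed $z$, the difference $G(z)-n\bar g(z)$ is then a sum of $n$ independent copies of a centered variable $\xi$,
and $|\xi|$ is dominated by $1+2c+\Poi(2c)$. So $\ex[\xi^2e^{|\xi|}]\le B$ for a constant $B$. From
$e^x\le1+x+x^2e^{|x|}$ we get $\ex\,e^{\pm\delta\xi}\le e^{B\delta^2}$, and Markov's inequality gives
\[
\pr\bigl(|G(z)-n\bar g(z)|>(B+4)n\delta\bigr)\le2e^{Bn\delta^2-(B+4)n\delta^2}=2n^{-4}.
\]
Thus $|G-n\bar g|\le(B+4)n\delta$ on the whole grid $\{0,c/n,2c/n,\dots,c\}^2$, except with probability $O(n^{-2})$.

Our model is obtained by conditioning on there being exactly $m$ balls of each kind. By Stirling's formula this event
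has probability of order $1/n$, so the bound on the grid is likely in our model. Finally, $G$ and $\bar g$ are
non-decreasing. Also $\bar g$ varies by $O(1/n)$ over a cell of the grid, because
$\partial\bar g/\partial z_1=\ex[g(P_1+1,P_2)-g(P_1,P_2)]\le2+2c$, and likewise for $z_2$. So the bound extends to
$[0,c]^2$.
\end{proof}

Let $N(z)$, $H_1(z)$ and $H_2(z)$ be the sums $G(z)$ for $g=\chi$, $g=a\chi$ and $g=b\chi$, where $\chi$ is the
indicator of $\{a\ge k_1,\ b\ge k_2\}$. By Lemma \ref{book}, at any time $t\le\tau$ there are $N(Z(t))$ heavy boxes,
and they hold $H_i(Z(t))$ live balls of kind $i$.

\begin{Corollary}\label{estimates}
There is a constant $A$ such that, with $\eps=A\delta$, it is likely that for all $0\le t\le m$ and all $z\in(0,c]^2$
\begin{gather}
\bigl|\mu(t)/n-Z_1(t)Z_2(t)/c\bigr|\le\eps,\label{mu}\\
\bigl|H_1(z)/n-z_1f_2(z)\bigr|\le\eps,\qquad\bigl|H_2(z)/n-z_2f_1(z)\bigr|\le\eps,\label{H}\\
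\bigl|N(z)/n-p_{k_1}(z_1)p_{k_2}(z_2)\bigr|\le\eps.\label{N}
\end{gather}
\end{Corollary}

\begin{proof}
Exactly $m-t=\mu(t)$ points of a sample of size $m$ lie below its $t$-th largest point. So Lemma \ref{product}(ii) and
\eqref{DKW}, with $\lambda=\sqrt{\log n}$, show that $|\mu(t)-mZ_1(t)Z_2(t)/c^2|\le\sqrt{m\log n}$ for all $t$, except
with probability $2n^{-2}$. This gives \eqref{mu}. The other estimates follow from Lemma \ref{lln} and the identity
\begin{equation}\label{trunc}
\ex\bigl[P\,1_{\{P\ge k\}}\bigr]=x\,p_{k-1}(x),\qquad P\sim\Poi(x).\qedhere
\end{equation}
\end{proof}

\begin{Remark}
Estimates \eqref{mu} and \eqref{N} account for the two integrals of the differential equations in \cite[Section 3.1]{PP}.
\end{Remark}

\section{Deterministic part}

\subsection{The constant $c^*$ and the greatest solution}

The next two lemmas include Theorem \ref{main}(a).

\begin{Lemma}\label{cstar}
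$\Psi$ attains its infimum. If $k_1\le1$, then $c^*=\min_{x>0}x/p_{k_2}(x)$.
\end{Lemma}

\begin{proof}
For $k\ge2$ we have $p_k(x)\le\min\{1,x^2/2\}$, so $x/p_k(x)$ tends to infinity as $x\to0$ and as $x\to\infty$. Since
$\Psi(z)\ge z_i/p_{k_i}(z_i)$ for $i=1,2$ and $\Psi$ is continuous, this settles the case $k_1,k_2\ge2$.

By symmetry it remains to consider $k_1\le1$ and $k_2=k\ge2$. Now $z_2/f_2(z)=z_2/p_k(z_2)$ for every $z_1$. We have
$p_{k_1}(1)\ge1-1/e>1/2$, and $z_2p_{k-1}(z_2)\ge2p_k(z_2)$ by \eqref{trunc}. So
\[
\frac1{f_1(1,z_2)}\le\frac2{p_{k-1}(z_2)}\le\frac{z_2}{p_k(z_2)}.
\]
Hence $\Psi(z)\ge z_2/p_k(z_2)=\Psi(1,z_2)$, and $z_2/p_k(z_2)$ attains its minimum.
\end{proof}

\begin{Lemma}\label{zeta}
For $c\ge c^*$, the set $S_c=\{z:\Psi(z)\le c\}$ has a greatest element $\zeta(c)$, which is also the greatest positive
solution of $z=cf(z)$. The function $\zeta$ is non-decreasing, and it is locally Lipschitz on $(c^*,\infty)$.
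\end{Lemma}

\begin{proof}
The first claim is the usual Knaster--Tarski argument. The set $S_c$ consists of the positive $z$ with $z\le cf(z)$. It is
non-empty by Lemma \ref{cstar}, and bounded by $(c,c)$. Let $\zeta$ be its coordinatewise supremum. As $f$ is
non-decreasing, each $z\in S_c$ satisfies $z\le cf(z)\le cf(\zeta)$, whence $\zeta\le cf(\zeta)$. Applying $cf$ to this
inequality shows that $cf(\zeta)\in S_c$, so $cf(\zeta)=\zeta$. Every positive solution lies in $S_c$, and $S_c$ grows with
$c$. It remains to prove the Lipschitz property.

For $k\ge1$, the function
\[
\frac{x\,p_k'(x)}{p_k(x)}=\frac{k\,\pr(\Poi(x)=k)}{\pr(\Poi(x)\ge k)}
=k\Bigl(\sum_{j\ge0}\frac{k!\,x^j}{(k+j)!}\Bigr)^{-1}
\]
is decreasing. So $\log p_k(e^u)$ is concave in $u$, and this is trivially true for $k\le0$ too. Therefore the set
\[
\mathcal C=\bigl\{(u_1,u_2,\gamma):\ u_i\le\gamma+\log f_i(e^{u_1},e^{u_2})\ \text{ for }i=1,2\bigr\}
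\]
is convex. It follows that $\log\zeta_i(e^\gamma)=\max\{u_i:(u_1,u_2,\gamma)\in\mathcal C\}$ is a concave function of
$\gamma\ge\log c^*$. A finite concave function on an open interval is locally Lipschitz.
\end{proof}

\begin{Remark}
The limit $\zeta(c^*+)$ is at least $\zeta(c^*)$ and solves $z=c^*f(z)$, so it equals $\zeta(c^*)$. Thus
$\beta(c^*+)=\beta(c^*)>0$, and the limiting degree distribution as $c\downarrow c^*$ has the parameters $\zeta(c^*)$.
\end{Remark}

\subsection{Where do the cut-offs stop?}

Define
\[
\Delta(z):=\min\{z_1f_2(z),\,z_2f_1(z)\}-\frac{z_1z_2}{c}=z_1z_2\Bigl(\frac1{\Psi(z)}-\frac1c\Bigr).
\]
Up to the errors in \eqref{mu} and \eqref{H}, $n\Delta$ compares the number of live balls in heavy boxes with the number of
all live balls.

\begin{Lemma}\label{trap}
Suppose that \eqref{mu} and \eqref{H} hold. Then
\begin{enumerate}
\item[(i)] $\Delta(Z(\tau))\ge-2\eps$;
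\item[(ii)] $Z(\tau)\ge w$ for every positive $w$ with $\Delta(w)>2\eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) At time $\tau$ all live balls are in heavy boxes, so $H_1(Z(\tau))=H_2(Z(\tau))=\mu(\tau)$. Apply \eqref{mu} and \eqref{H}.

(ii) Since $\Delta(w)>0$, we have $w_i\le\Psi(w)<c$, so $Z(0)\ge w$. Suppose that for some $t<\tau$ we have $Z(t)\ge w$ but
not $Z(t+1)\ge w$. By symmetry we may assume that this step selects an in-ball. Then
\[
x:=Z_1(t)=Z_1(t+1)\ge w_1,\qquad Z_2(t+1)<w_2.
\]
The selected ball lies in a light box, so $H_1(Z(t))\le\mu(t)-1=\mu(t+1)$. By the monotonicity of $f_2$, \eqref{H} and \eqref{mu},
\[
xf_2(w)-\eps\ \le\ \frac{H_1(Z(t))}n\ \le\ \frac{\mu(t+1)}n\ \le\ \frac{xw_2}c+\eps.
\]
Thus $x\,(f_2(w)-w_2/c)\le2\eps$. This is impossible, because $x\ge w_1$ and $w_1(f_2(w)-w_2/c)\ge\Delta(w)>2\eps$.
\end{proof}

\section{The core appears at density $c^*$}

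We work on the likely event that the conclusions of Lemma \ref{small} and Corollary \ref{estimates} hold. Write $Z=Z(\tau)$ and
$\zeta^*=\zeta(c^*)$, and fix a constant $K$ such that
\begin{equation}\label{K}
K>\max\Bigl\{\frac{4Ac}{\alpha},\ \frac{2Ac^2}{\zeta_1^*\zeta_2^*}\Bigr\}\qquad\text{for all }c\in I.
\end{equation}
Both cases use the following observation:
\begin{equation}\label{upper}
\text{if the core is non-empty, then }\ \Psi(Z)\le c+K\delta.
\end{equation}
Indeed, the core then has $\mu(\tau)\ge2\alpha n$ arcs, so $Z_1Z_2/c\ge2\alpha-\eps\ge\alpha$ by \eqref{mu}. Lemma \ref{trap}(i)
now gives $c/\Psi(Z)\ge1-2\eps/\alpha$. For large $n$, this yields $\Psi(Z)\le c+4c\eps/\alpha\le c+K\delta$.

\subsection{Supercritical case}

\begin{Theorem}\label{super}
If $c\ge c^*+K\delta$, then it is likely that the core has at least $(\beta(c^*)-\eps)n$ vertices and that
\begin{equation}\label{sandwich}
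\zeta(c-K\delta)\ \le\ Z\ \le\ \zeta(c+K\delta).
\end{equation}
\end{Theorem}

\begin{proof}
Take $w=\zeta(c-K\delta)$. Then $w\ge\zeta^*$ and $\Psi(w)\le c-K\delta$, so by \eqref{K}
\[
\Delta(w)\ge\zeta_1^*\zeta_2^*\,K\delta/c^2>2\eps.
\]
Lemma \ref{trap}(ii) gives $Z\ge w$. By \eqref{N}, the core has $N(Z)\ge(\beta(c^*)-\eps)n>0$ vertices. So \eqref{upper} applies
and gives $Z\in S_{c+K\delta}$, whence $Z\le\zeta(c+K\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix $c>c^*$. By \eqref{sandwich} and the Lipschitz property in Lemma \ref{zeta}, $Z=\zeta(c)+O(\delta)$, with a constant depending
on $c$. The core has $N(Z)$ vertices and $\mu(\tau)$ arcs, so \eqref{N} and \eqref{mu} give the first two formulas, with error
$O(n\delta)=O(\sqrt{n\log n})$. By Lemma \ref{book}, for $a\ge k_1$ and $b\ge k_2$ the core vertices of in-degree at least $a$ and
out-degree at least $b$ are exactly the boxes $v$ with $X_v(Z_1)\ge a$ and $Y_v(Z_2)\ge b$. Lemma \ref{lln}, applied to the indicator
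of this condition, gives the last formula. As noted after Lemma \ref{product}, these conclusions pass from $M$ to $D(n,m)$.
\end{proof}

\subsection{Subcritical case}

\begin{Theorem}\label{sub}
If $c<c^*-K\delta$, then it is likely that the core is empty.
\end{Theorem}

\begin{proof}
Otherwise \eqref{upper} would give $c^*\le\Psi(Z)\le c+K\delta<c^*$.
\end{proof}

This conclusion also passes to $D(n,m)$. It contains Theorem \ref{main}(b), and so completes the proof of Theorem \ref{main}.

\end{document}
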